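\documentclass[12pt]{amsart}
\usepackage{amssymb}
\numberwithin{equation}{section}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{example}[definition]{Example}
\theoremstyle{remark}
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{corollary}[definition]{Corollary}
\newtheorem{proposition}[definition]{Proposition}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ssl}{\mathfrak{sl}}

\begin{document}
\title[Multihamiltonian structures]{Nets of Poisson brackets, ternary forms,\\ and the local geometry of multihamiltonian structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\setcounter{section}{-1}

\begin{abstract}
We solve the local classification problem for three compatible analytic Poisson brackets in general position, in every dimension. In odd dimension there is an explicit convergent normal form, and a sequence of ternary forms, up to one rescaling, is a complete invariant. In even dimension such a structure is the space of deformations of a curve in a threefold with a twisted volume form. If all the brackets are log symplectic, there is again an explicit normal form.

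Two flatness theorems accompany the classification. An odd-dimensional bihamiltonian structure in general position is flat if and only if it has a third compatible bracket in general position. In every sufficiently large dimension, four or more compatible brackets in general position have constant coefficients in a common coordinate system.
\end{abstract}
\maketitle
\tableofcontents

\section{Basic notions}\label{basic}

This section fixes the language. The results are described in Section~\ref{intro}.

Manifolds, maps and tensor fields are complex analytic unless another category is named. We work with the germ of a manifold $M$ at a point $x_0$, and shrink representatives without comment. The \emph{inverse} of a nondegenerate bivector is the $2$-form with the inverse matrix, and conversely.

\begin{definition}
Let $W$ be a vector space of dimension $k$. A \emph{multihamiltonian structure} on $M$ is a linear map $w\mapsto\sigma_w$ from $W$ to bivector fields such that every $\sigma_w$ is Poisson. It is a \emph{pencil} (or a bihamiltonian structure) if $k=2$, and a \emph{net} if $k=3$. Isomorphisms are required to preserve each $\sigma_w$. The structure is \emph{flat} if all the $\sigma_w$ have constant coefficients in one coordinate system.
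\end{definition}

Up to the end of Section~\ref{twistor} we have $k=3$. Fix coordinates $w_0,w_1,w_2$ on $W$, and put $\vol=dw_0\wedge dw_1\wedge dw_2$ and $\PP^2=\PP(W)$. For linear forms $\ell_1,\ell_2$ we write $w=\ell_1\wedge\ell_2$ if $\vol(w,\cdot,\cdot)=\ell_1\wedge\ell_2$.

Let $R=\bigoplus R_d$ be the ring of polynomials on $W$, with $R_d=0$ for $d<0$. Let $\|p\|$ be the maximum of $|p|$ on the torus $|w_0|=|w_1|=|w_2|=1$. Elements of $R_d^*$ are ternary forms in the dual variables. For $F\in R_d^*$ and $p\in R_e$, define $pF\in R_{d-e}^*$ by $(pF)(q)=F(pq)$. Call $F\in R_{2n-2}^*$ \emph{nondegenerate} if the bilinear form $F(ab)$ on $R_{n-1}$ is nondegenerate.

\begin{definition}
Let $n\ge1$. A net in dimension $2n+1$ is \emph{Kronecker} if $\sigma_w$ has rank $2n$ at $x_0$ for every $w\ne0$.

For a net in dimension $2n$, the equation $\sigma_w^n|_{x}=0$ of degree $n$ in $w$ defines the \emph{Pfaffian curve} at $x$. The net is \emph{log symplectic} if, for every $w\ne0$, the coefficient of $\sigma_w^n$ and its differential along $M$ do not both vanish at $x_0$.
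\end{definition}

A generic triple of bivectors is Kronecker in odd dimension, because bivectors of corank at least $3$ have codimension $3$. In even dimension its Pfaffian curve is smooth, by Bertini's theorem. These two conditions are what we mean by \emph{general position} for a net.

\section{Introduction}\label{intro}

{\bf One and two brackets}. A Poisson bracket of constant rank has no continuous local invariants. Two compatible brackets have many, and the local theory of bihamiltonian structures is devoted to finding them. In even dimension the classification is due to Turiel \cite{T89}. Gelfand and Zakharevich \cite{GZ93} interpreted the answer in general position through Hilbert schemes of points on Poisson surfaces. In odd dimension the invariant is a Veronese web \cite{GZ91,T99}. Zakharevich \cite{Z} introduced Kronecker webs and conjectured that they play the same role in higher corank. Turiel proved this in the analytic category; see \cite[Theorem 3.2]{T10}.

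{\bf More brackets}. Many integrable systems carry three or more compatible brackets, and large families of examples have been studied \cite{DM,OW,HP}. We know of no earlier classification in general position beyond $k=2$. There is an obvious obstacle. The theory of pencils starts from the Jordan--Kronecker normal form of a pair of bivectors, while the classification of triples is a wild problem of linear algebra. We show that the nonlinear problem nevertheless has a complete answer.

{\bf Odd dimension}. Take forms $F_j\in R_{(j+2)n-2}^*$, $j\ge0$, of at most geometric growth, with $F_0$ nondegenerate. The equation
\[
fF_0+\tfrac12f^2F_1+\tfrac13f^3F_2+\dots=0,\qquad f\in R_n,
\]
defines a germ of dimension $2n+1$, which carries a Kronecker net given by an explicit formula. Theorem~\ref{odd} says that every Kronecker net arises in this way. The sequence is unique up to $F_j\mapsto c^{j+2}F_j$. The net is flat precisely when $F_1=F_2=\dots=0$.

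{\bf Flatness}. Gelfand and Zakharevich observed that the pencils of mathematical physics tend to be flat, although flat pencils are very rare \cite{GZ00}. In \cite{Z} this is stated as a metaconjecture, and the reason for the selection is left as a question. For odd-dimensional pencils in general position we find a geometric reason: the flat pencils are exactly those contained in a Kronecker net (Corollary~\ref{select}). The net itself is usually not flat.

{\bf Even dimension}. Nets with a smooth Pfaffian curve correspond to germs of threefolds $Z$ along a curve, with a map $Z\to\PP^2$ and a twisted volume form (Theorem~\ref{tw}). The manifold $M$ is the space of deformations of the curve. If $Z$ maps onto a conic, this is Penrose's nonlinear graviton \cite{Pen}. In general the twistor curve has genus $(n-1)(n-2)/2$. Log symplectic nets have an explicit normal form, whether or not the curve is smooth. They are classified by a plane curve together with one linear functional (Theorem~\ref{even}).

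{\bf Four brackets}. With a fourth bracket the nonlinear invariants disappear. For $k\ge4$ and $\dim M$ large, a multihamiltonian structure whose value at one point is generic is flat (Theorem~\ref{darboux}). This holds in the $C^\infty$ category as well.

{\bf Borrowed ideas}. We use the Buchsbaum--Eisenbud theorem \cite{BE} and Kodaira's theorem \cite{K}. Formulas that recover a Pfaffian matrix from a dual form were given in \cite{EK}, and Pfaffian representations of plane curves are treated in \cite{Bea}. Deducing linearity in $w$ from homogeneity is a device of \cite{GZ91,Z}. The passage from the $1$-form $\eta$ to flatness in Section~\ref{casimir} follows the criteria of Izosimov and Turiel \cite{I}; the new point is that a third bracket forces $\eta$ to exist. Our equations are modelled on the generalized Legendre transform \cite{LR}. Casimir functions with values in plane curves occur for special nets in \cite{DM}, and hyperk\"ahler spaces of higher-genus curves occur in \cite{Bie}.

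{\bf Conclusions}. Together with the results quoted above, we obtain the local classification in general position for every number of brackets in large dimension, and for at most three brackets in every dimension. We do not treat $k\ge4$ in small dimension, and the bound that our proof gives there is far from the expected one (Remark~\ref{count}). Nets of higher corank are also left open.

\section{Nets of bivectors}\label{linear}

Let $T$ be a vector space of dimension $2n+1$, and let $\sigma_w\in\Lambda^2T$ be linear in $w$ and of rank $2n$ for $w\neq0$. Contracting $\sigma_w^n$ with a volume form gives $\vartheta_w\in T^*$, which spans the kernel of $\sigma_w$. The coordinates of $\vartheta_w$ are the submaximal Pfaffians. They generate an ideal $I\subset R$.

\begin{lemma}\label{be}
The covectors $\vartheta_w$ span $T^*$. The ideal $I$ contains $R_d$ for $d\ge2n-1$, and $I_{2n-2}$ has codimension one in $R_{2n-2}$. Any nonzero $F\in R_{2n-2}^*$ that vanishes on $I_{2n-2}$ is nondegenerate.
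\end{lemma}

\begin{proof}
The Pfaffians have no common zero in $\PP^2$, so $I$ has grade $3$. By \cite{BE}, the ring $R/I$ is then Gorenstein, with minimal resolution
\[
0\to R(-2n-1)\to R(-n-1)^{2n+1}\to R(-n)^{2n+1}\to R .
\]
Thus the $2n+1$ Pfaffians are linearly independent, and the socle of $R/I$ has degree $2n-2$. Gorenstein duality gives a perfect pairing on $(R/I)_{n-1}=R_{n-1}$.
\end{proof}

We now go in the opposite direction. Let $F\in R_{2n-2}^*$ be nondegenerate, and put
\[
T_F=\{u\in R_n: uF=0\}.
\]
Let $w=\ell_1\wedge\ell_2\ne0$. A form $u\in R_n$ with $u(w)=0$ can be written as $\ell_1u_1+\ell_2u_2$. For $u,v\in T_F$ vanishing at $w$, put
\begin{equation}\label{omega}
\omega_w^F(u,v)=F(u_1v_2-u_2v_1).
\end{equation}

\begin{proposition}\label{linmodel}
The map $u\mapsto uF$ from $R_n$ to $R_{n-2}^*$ is onto, and $\dim T_F=2n+1$. Formula \eqref{omega} defines a symplectic form on the hyperplane $\{u(w)=0\}$ of $T_F$. Its inverse $\sigma_w^F\in\Lambda^2T_F$ is linear in $w$, and the ideal $I$ of this net is generated by $T_F$. The pair $(T_F,\sigma^F)$ determines $F$.
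\end{proposition}

\begin{proof}
The transpose of $u\mapsto uF$ is $g\mapsto gF$, $g\in R_{n-2}$. It is injective: if $gF=0$, then $gw_0$ lies in the kernel of the form $F(ab)$. Hence $\dim T_F=\dim R_n-\dim R_{n-2}=2n+1$.

Give $R_{n-1}\oplus R_{n-1}$ the symplectic form $F(ab'-ba')$. The map $(a,b)\mapsto\ell_1a+\ell_2b$ has kernel $G=\{(\ell_2g,-\ell_1g):g\in R_{n-2}\}$. The product of $(\ell_2g,-\ell_1g)$ with $(a,b)$ is $F(g(\ell_1a+\ell_2b))$. So $G^\perp$ is the preimage of $T_F$, and it contains $G$. Therefore \eqref{omega} is the reduced symplectic form on $G^\perp/G=\{u\in T_F:u(w)=0\}$. This space has dimension $n(n+1)-n(n-1)=2n$.

The form does not change under unimodular substitutions in $\ell_1,\ell_2$, so it depends only on $w$. The bivector $\sigma_w^F$ is holomorphic on $W\smallsetminus0$ and homogeneous of degree $1$. By Hartogs' theorem it is linear.

Both $\vartheta_w$ and evaluation at $w$ span its kernel, and both have degree $n$ in $w$. Their ratio is holomorphic on $\PP^2$, hence constant. So $I$ is generated by $T_F$. By Lemma~\ref{be}, $T_F$ determines $F$ up to a factor, and \eqref{omega} fixes the factor.
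\end{proof}

\section{From sequences of forms to nets}\label{model}

\begin{definition}
A sequence $F=(F_j)_{j\ge0}$, $F_j\in R_{(j+2)n-2}^*$, is \emph{admissible} if $F_0$ is nondegenerate and there is a constant $A$ with $|F_j(p)|\le A^{j+1}\|p\|$ for all $j$ and $p$.
\end{definition}

For small $f\in R_n$ the following series converge:
\[
\Psi(f)=\sum_{j\ge0}\frac{f^{j+1}F_j}{j+1}\in R_{n-2}^*,\qquad
\Phi_j(f)=\sum_{i\ge0}\binom{i+j}{j}f^iF_{i+j}\in R_{(j+2)n-2}^* .
\]
They satisfy $\Phi_j(0)=F_j$ and
\begin{equation}\label{der}
d\Psi(u)=u\Phi_0,\qquad d\Phi_j(u)=(j+1)\,u\Phi_{j+1}.
\end{equation}
By Proposition~\ref{linmodel}, $M_F=\Psi^{-1}(0)$ is a submanifold germ of dimension $2n+1$ at $0$, with tangent space $T_{\Phi_0(f)}$ at $f$. Put $\sigma_w|_f=\sigma_w^{\Phi_0(f)}$.

\begin{proposition}\label{isnet}
This is a Kronecker net on $M_F$, and $f\mapsto f(w)$ is a Casimir function of $\sigma_w$.
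\end{proposition}

\begin{proof}
The image of $\sigma_w$ is the tangent distribution of the level sets of $f(w)$. So it suffices to check that the inverse form is closed on each level set. There we can write $f=\text{const}+\ell_1a+\ell_2b$, with $a,b\in R_{n-1}$ depending linearly on $f$. The inverse form is $\Phi_0(f)(da\wedge db)$. By \eqref{der} its differential is
\[
\Phi_1(f)\bigl((\ell_1\,da+\ell_2\,db)\wedge da\wedge db\bigr).
\]
This vanishes, since $da\wedge da=db\wedge db=0$ for $1$-forms with values in a commutative ring.
\end{proof}

\begin{example}
For $n=1$ there is no equation, and $\Phi_0$ is an arbitrary nonvanishing function of three variables. For any $n$, put $F_0(p)=\int_{S^2}p$, $F_1(p)=\int_{S^2}w_0^np$, and $F_j=0$ for $j\geq2$. Then $M_F$ consists of the small $f$ for which $f+\frac12w_0^nf^2$ is orthogonal to $R_{n-2}$ on the sphere. Its tangent space at $0$ is the space of harmonic polynomials. By Theorem~\ref{odd} this net is not flat.
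\end{example}

\begin{lemma}\label{scale}
Suppose that a map $f\mapsto cf+b$, with $c\in\C^\times$ and $b\in R_n$ small, is an isomorphism of nets from a neighborhood of $0$ in $M_F$ to an open subset of $M_{F'}$. Then on this neighborhood
\[
\Phi_j(f)=c^{j+2}\Phi'_j(cf+b)\quad\text{for all }j .
\]
\end{lemma}

\begin{proof}
For $j=0$ this is the last assertion of Proposition~\ref{linmodel}. Differentiate the identity for $j$ along $u\in T_fM_F$. By \eqref{der}, the difference of the two sides for $j+1$ is annihilated by $u$. So this difference vanishes on the part of degree $(j+3)n-2\ge2n-1$ of the ideal generated by $T_fM_F$. By Lemma~\ref{be} it is zero.
\end{proof}

\section{The Casimir polynomial and flatness of pencils}\label{casimir}

Let $M$ carry a Kronecker net. For a map $H\colon M\to R_n$ write $H_w(x)=H(x)(w)$. Call $H$ a \emph{Casimir polynomial} if $H(x_0)=0$ and $dH_w$ spans the kernel of $\sigma_w$ for every $w\neq0$.

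\begin{proposition}\label{cas}
A Casimir polynomial exists, and it is unique up to a constant factor. It is an immersion, and $dH(T_xM)$ generates the ideal $I$ of the net $\sigma|_x$.
\end{proposition}

\begin{proof}
Choose a volume form on $M$ and form $\vartheta_w$ as in Section~\ref{linear}. The equation $\vartheta_w=0$ defines the symplectic foliation, so $d\vartheta_w\wedge\vartheta_w=0$. Here and below $d$ acts along $M$.

Fix $x$. Locally on $\PP^2$ we can write $d\vartheta_w=\eta\wedge\vartheta_w$, with $\eta\in T_x^*M$ holomorphic in $[w]$. Two such $\eta$ differ by $\vartheta_w$ times a local section of $\OO(-n)$. Since $H^1(\PP^2,\OO(-n))=0$, we can choose $\eta$ globally, and then it does not depend on $w$. It is unique because the $\vartheta_w$ span $T^*_xM$. As the unique solution of a linear system, it is holomorphic in $x$.

Differentiating gives $d\eta\wedge\vartheta_w=0$ for all $w$. Since $\dim M\ge3$, this forces $d\eta=0$. Write $\eta=d\log\rho$. Then $\vartheta_w/\rho$ is closed, and its primitive is the required $H_w$. The last two assertions follow from Lemma~\ref{be}.

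If $H'$ is another Casimir polynomial, then $dH'_w=c\,dH_w$, where $c$ is holomorphic on $M\times\PP^2$ and so does not depend on $w$. Then $dc\wedge dH_w=0$ for all $w$, so $c$ is constant.
\end{proof}

The proof applies verbatim to real $C^\infty$ nets, provided the rank condition is imposed for all complex $w\neq0$.

\begin{corollary}\label{select}
Consider a pencil in dimension $2n+1$, analytic or real $C^\infty$, all of whose nonzero complex members have rank $2n$ at $x_0$. It is flat near $x_0$ if and only if it is contained in a Kronecker net near $x_0$.
\end{corollary}

\begin{proof}
Such a pencil is flat if it has a family of Casimir functions, with nonvanishing differentials, that is polynomial of degree $n$ in the parameter (\cite{GZ00}, and \cite{T99} in the smooth case; see also \cite{I}). The restriction of $H$ to the pencil is such a family.

Conversely, let the pencil be constant in some coordinates. It is a line in $\PP(\Lambda^2T_{x_0}M)$ that misses the variety of bivectors of corank at least $3$. This variety has codimension $3$, so a generic plane through the line also misses it. The plane can be taken real when the pencil is real.
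\end{proof}

\section{Classification in odd dimension}\label{oddsec}

\begin{theorem}\label{odd}
Consider germs of Kronecker nets in dimension $2n+1$.
\begin{enumerate}
\item Any Casimir polynomial $H\colon M\to R_n$ is an isomorphism of $M$ onto $M_F$ for some admissible sequence $F$.
\item The nets $M_F$ and $M_{F'}$ are isomorphic if and only if $F_j=c^{j+2}F_j'$ for some $c\in\C^\times$ and all $j$.
\item The net $M_F$ is flat if and only if $F_j=0$ for all $j\ge1$.
\end{enumerate}
\end{theorem}

\begin{proof}
We start with (1). Let $\omega_w$ be the symplectic form on the leaves $H_w=\text{const}$. It has degree $-1$ in $w$. Cover $\PP^2$ by the closed bidiscs
\[
K_i=\{|w_i|\ge|w_j|\text{ for all }j\}.
\]
An object on $M$ depending on $w$ is \emph{defined over} a compact set $K\subset\PP^2$ if it is holomorphic in $(x,w)$ for $x$ near $x_0$ and $[w]$ near $K$, and homogeneous in $w$.

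\begin{lemma}\label{poinc}
Let $K\subset K_i$ be compact. A leafwise closed form of positive degree defined over $K$ has a leafwise primitive defined over $K$, with the same homogeneity. A leafwise $1$-form defined over $K$ extends to a $1$-form on $M$ defined over $K$.
\end{lemma}

\begin{proof}
Identify $M$ with a neighborhood of $0$ in $T_{x_0}M$, and put $h_w=dH_w|_{x_0}$. A power of $w_i$ lies in $I$. So there is a vector $e(w)$, holomorphic for $w_i\ne0$ and of degree $-n$, with $h_w(e(w))=1$. The change of variables
\[
x\mapsto x+(H_w(x)-h_w(x))\,e(w)
\]
is tangent to the identity and turns $H_w$ into $h_w$. The leaves become parallel hyperplanes. Contract each of them linearly to its intersection with $\C e(w)$ and apply the homotopy formula. To extend a $1$-form, let it vanish on $e(w)$.
\end{proof}

Choose $1$-forms $\alpha_i$ of degree $-1$, defined over $K_i$, such that $d\alpha_i$ restricts to $\omega_w$ on the leaves. For $ij=01,12,20$, the lemma gives functions over $K_i\cap K_j$ with
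\begin{equation}\label{cech}
\alpha_i-\alpha_j=d\beta_{ij}+\gamma_{ij}\,dH_w .
\end{equation}
The sum $\beta_{01}+\beta_{12}+\beta_{20}$ is constant on the leaves. So it equals $\xi(w,H_w)$, where $\xi(w,z)$ is holomorphic for $w$ near the torus $|w_0|=|w_1|=|w_2|=1$ and $z$ small. Adding the three equations \eqref{cech}, we get
\begin{equation}\label{gam}
\gamma_{01}+\gamma_{12}+\gamma_{20}=-\xi_z(w,H_w).
\end{equation}

For a function $\varphi$ of degree $-3$, holomorphic near the torus, let $\oint\varphi$ be the coefficient of $(w_0w_1w_2)^{-1}$ in its Laurent series. Say that $\varphi$ \emph{extends in} $w_i$ if this series has no negative powers of $w_i$. In that case $\oint\varphi=0$. A function defined over $K_j\cap K_l$ extends in the remaining variable.

Write $\xi_z=\sum c_j(w)z^j$. Here $c_j$ has degree $-1-(j+1)n$. Define
\[
F_j(p)=(j+1)\oint c_{j+1}\,p,\qquad p\in R_{(j+2)n-2}.
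\]
The growth condition follows from Cauchy's inequalities. The series of Section~\ref{model} become
\[
\Psi(f)(g)=\oint\bigl(\xi_z(w,f(w))-\xi_z(w,0)\bigr)g,\qquad
\Phi_0(f)(p)=\oint\xi_{zz}(w,f(w))\,p .
\]
By \eqref{gam}, $\oint\xi_z(w,H_w(x))\,g=0$ for all $x$, including $x=x_0$. Hence $\Psi\circ H=0$. From now on we regard $M$ as a submanifold of $R_n$ by means of $H$.

\begin{lemma}\label{cauchy}
Let $a=(1,t_1,t_2)$ with $|t_1|,|t_2|<1$, and put $\ell_i=w_i-t_iw_0$, so that $a=\ell_1\wedge\ell_2$. If $u,v\in T_xM$ vanish at $a$, then
\[
\omega_a(u,v)=\Phi_0(x)(u_1v_2-u_2v_1).
\]
\end{lemma}

\begin{proof}
Put $B_i=d\alpha_i(u,v)$, $C^u_{ij}=d\gamma_{ij}(u)$ and $\varphi=\xi_{zz}(w,H_w(x))$. These are functions of $w$. Differentiating \eqref{cech} and \eqref{gam}, we get
\[
B_0-B_1=C^u_{01}v-C^v_{01}u,\qquad C^u_{01}+C^u_{12}+C^u_{20}=-\varphi u .
\]
The function $1/\ell_1$ extends in $w_0$ and in $w_2$. The function $1/\ell_2$ extends in $w_0$ and in $w_1$.

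By Cauchy's formula, $\omega_a(u,v)=B_0(a)=\oint B_0/(\ell_1\ell_2)$. Since $B_1$ extends in $w_0$, we may replace $B_0$ by $B_0-B_1$. Now substitute
\[
\frac{u}{\ell_1\ell_2}=\frac{u_1}{\ell_2}+\frac{u_2}{\ell_1},
\]
and similarly for $v$. The terms with denominator $\ell_1$ extend in $w_2$ and drop out. This leaves
\[
\omega_a(u,v)=\oint\frac{C^u_{01}v_1-C^v_{01}u_1}{\ell_2}.
\]
The same integral with $12$ or $20$ in place of $01$ is zero, because the integrand extends in $w_0$ or in $w_1$ respectively. Adding the three integrals, we obtain
\[
\omega_a(u,v)=\oint\varphi\,\frac{vu_1-uv_1}{\ell_2}=\oint\varphi\,(u_1v_2-u_2v_1).\qedhere
\]
\end{proof}

Lemma~\ref{cauchy} shows that $F_0\ne0$. Differentiating $\Psi\circ H=0$ shows that $F_0$ vanishes on $I_{2n-2}$. By Lemma~\ref{be}, $F_0$ is nondegenerate, so $F$ is admissible. Now $M\subset M_F$, and the dimensions agree. By Lemma~\ref{cauchy} the two nets coincide for an open set of $w$, hence for all $w$. This proves (1).

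The inclusion $M_F\subset R_n$ is a Casimir polynomial. By Proposition~\ref{cas}, any isomorphism $M_F\to M_{F'}$ is therefore of the form $f\mapsto cf$, and Lemma~\ref{scale} gives $F_j=c^{j+2}F_j'$. Conversely, this relation makes $f\mapsto cf$ an isomorphism. This proves (2).

The net of the sequence $(F_0,0,0,\dots)$ is the constant net $\sigma^{F_0}$ on $T_{F_0}$, which is the value of the net $M_F$ at $0$. So $M_F$ is flat exactly when it is isomorphic to this net, and (3) follows from (2). This finishes the proof of Theorem~\ref{odd}.
\end{proof}

\begin{remark}
For a real-analytic net choose $H$ real. The conjugate sequence $\overline F$ then defines the same net on the same submanifold, so $\overline F=F$ by Lemma~\ref{scale}. Thus the theorem holds over $\mathbb R$, with real $F_j$ and real $c$.
\end{remark}

\section{Log symplectic nets}\label{logsec}

Let $C=\{f_0=0\}$ be a plane curve of degree $n$, possibly singular or nonreduced. Consider the space of fractions $p/f_0^m$ that are homogeneous of degree $-2$.

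\begin{definition}
A linear functional $\xi$ on this space is \emph{admissible} if
\begin{enumerate}
\item $|\xi(p/f_0^m)|\le A^m\|p\|$ for some constant $A$ and all $m\geq2$;
\item $\xi(g/f_0)=0$ for all $g\in R_{n-2}$;
\item the bilinear form $\xi(ab/f_0^2)$ on $R_{n-1}$ is nondegenerate.
\end{enumerate}
\end{definition}

Condition (1) holds for any measure with compact support in $\{f_0\ne0\}\subset W$. Conditions (2) and (3) involve only a finite-dimensional space of fractions. They can be met whenever $f_0\in T_{F_0}$ for some nondegenerate $F_0$.

Put
\begin{equation}\label{Fxi}
F_j(p)=(-1)^j(j+1)\,\xi(p/f_0^{j+2}).
\end{equation}
This is a bijection between admissible functionals and the admissible sequences that satisfy
\begin{equation}\label{homog}
f_0F_0=0,\qquad (j+1)f_0F_{j+1}=-(j+2)F_j .
\end{equation}
A termwise computation turns \eqref{homog} into $(f_0+f)\Phi_0=-\Psi$ and $(f_0+f)\Phi_1=-2\Phi_0$. By \eqref{der} and Euler's identity, $\Psi$ and $\Phi_0$ are homogeneous functions of $f_0+f$, of degrees $-1$ and $-2$. So $f_0+M_F$ is a cone, and dilations preserve its net.

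Let $M_{C,\xi}$ be the projectivization of this cone, with the quotient net. Expanding $1/f$ in powers of $f-f_0$, we can write
\[
M_{C,\xi}=\bigl\{[f]\in\PP(R_n):\ \xi(g/f)=0\text{ for all }g\in R_{n-2}\bigr\}.
\]
The leafwise forms on the cone are $\xi\bigl((u_1v_2-u_2v_1)/f^2\bigr)$. Rescaling $f_0$ dilates the cone and does not change $M_{C,\xi}$.

\begin{theorem}\label{even}
Each $M_{C,\xi}$ is a log symplectic net in dimension $2n$, with Pfaffian curve $C$. Every germ of a log symplectic net in dimension $2n$ is isomorphic to $M_{C,\xi}$ for exactly one pair $(C,\xi)$.
\end{theorem}

\begin{proof}
We use the standard lift of a Poisson structure to the canonical bundle (see \cite{Pol}). Let $M$ carry a net whose generic member is generically nondegenerate. Choose a volume form $\mu$, and write the points of the canonical bundle $\widehat M$, with its zero section removed, as $(x,t\mu)$. Put
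\[
E=t\partial_t,\qquad s_w=\langle\mu,\sigma_w^n\rangle,\qquad H_w=ts_w .
\]
The function $H_w$ does not depend on $\mu$.

Where $s_w\ne0$, there is a unique bivector $\widehat\sigma_w=\sigma_w+E\wedge Y_w$ for which $H_w$ is a Casimir function. It is Poisson, since it equals $\sigma_w$ in the coordinates $(x,H_w)$. A Hamiltonian field $X_h$ preserves $\mu/s_w$, so $X_h(\log s_w)=\operatorname{div}_\mu X_h$. Hence $Y_w(h)=\pm\operatorname{div}_\mu X_h$, which is holomorphic everywhere and linear in $w$. Thus $\widehat\sigma$ is a canonically defined net on $\widehat M$, invariant under $E$. In the coordinates $(x,H_w)$ we also see that
\begin{equation}\label{lift}
\widehat\sigma_w^n\mathbin{\lrcorner}(\mu\wedge dt)=dH_w,
\end{equation}
and this holds everywhere by continuity. So $\sigma$ is log symplectic exactly when $\widehat\sigma$ is Kronecker.

Suppose that this is the case, and let $f_0$ be the value of $H$ at a point over $x_0$. By Theorem~\ref{odd}, $H$ identifies $\widehat M$ with some $f_0+M_F$, and $E$ becomes the Euler field. Therefore $f_0\in T_{F_0}$. Applying Lemma~\ref{scale} to dilations gives $F_j=t^{j+2}\Phi_j((t-1)f_0)$. Differentiating at $t=1$ gives the second relation in \eqref{homog}. So $M\cong M_{C,\xi}$.

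Conversely, start from $(C,\xi)$. Write the points of the cone as $f=t\,s(x)$, with $x\in M_{C,\xi}$, and put $H_w=f(w)$. For any volume form $\mu$ on $M_{C,\xi}$, the two sides of \eqref{lift} span the same line and have the same degrees in $w$ and in $t$. So their ratio is a nonvanishing function of $x$, which we absorb into $\mu$. Contracting \eqref{lift} with $E$ then gives $H_w=t\langle\mu,\sigma_w^n\rangle$. Hence the cone is the canonical bundle of $M_{C,\xi}$, with its canonical net and its canonical function $H$. In particular $M_{C,\xi}$ is log symplectic, with Pfaffian curve $C$.

Finally, an isomorphism of two such nets lifts to their canonical bundles and preserves $H$. So the curves agree, and we may take the same $f_0$ for both. The lift is then the identity in the variable $f$. By Lemma~\ref{scale} the sequences \eqref{Fxi} agree, and so do the functionals.
\end{proof}

\section{Curves in threefolds}\label{twistor}

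We now impose a condition only on the value of the net at $x_0$.

\begin{definition}
A \emph{twistor datum of degree $n$} consists of
\begin{enumerate}
\item a germ of a complex threefold $Z$ along a compact curve $C$;
\item a map $\pi\colon Z\to\PP^2$ that embeds $C$ as a smooth curve of degree $n$;
\item a nowhere vanishing section $\Omega$ of $K_Z\otimes\pi^*\OO(2)$.
\end{enumerate}
The normal bundle $\mathcal N$ of $C$ in $Z$ is required to satisfy $H^0(C,\mathcal N(-1))=0$.
\end{definition}

We view $\Omega$ as a volume form, homogeneous of degree $2$, on the cone $\widehat Z=Z\times_{\PP^2}(W\smallsetminus0)$. For a smooth curve $f=0$, let $\nu$ be a local $2$-form in the $dw_i$ with $d_Wf\wedge\nu=\vol$. Its restriction to the cone over the curve is well defined.

\begin{theorem}\label{tw}
Isomorphism classes of germs of nets in dimension $2n$ with smooth Pfaffian curve correspond bijectively to isomorphism classes of twistor data of degree $n$. The manifold of the net is the space of deformations of $C$ in $Z$.
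\end{theorem}

\begin{proof}
Start from a net. Write its inverse as $\omega_w=P/f$, where $f(x,w)$ is the Pfaffian and $P$ is a $2$-form on $M$, polynomial of degree $n-1$ in $w$. Let $\mathcal C\subset M\times(W\smallsetminus0)$ be the hypersurface $f=0$.

Since the Pfaffian curves are smooth, $\sigma_w$ has corank exactly $2$ on $\mathcal C$. So $P$ has rank $2$ there, and its kernel is the image of $\sigma_w$. Closedness of $\omega_w$ gives $d_Mf\wedge P=0$ on $\mathcal C$. The $5$-form $\omega_w\wedge\vol$ is closed and has a simple pole along $\mathcal C$. Its residue is
\begin{equation}\label{res}
P\wedge\nu .
\end{equation}
This is a closed, decomposable, nowhere vanishing $4$-form of degree $2$. Its kernel consists of the vectors $(u,0)$ with $u$ in the image of $\sigma_w$.

Let $Z$ be the space of leaves of this kernel in $\mathcal C/\C^\times$, near the curve $C$ over $x_0$. The leaves lie in the fibers of the projection to $\PP^2$, and this projection embeds $C$. So the local leaf spaces glue to a threefold germ along $C$, with a map $\pi$ to $\PP^2$. The form \eqref{res} descends to $\Omega$. The normal bundle has the resolution
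\[
0\to T_{x_0}^*M\otimes\OO(-1)\xrightarrow{\ \sigma\ }T_{x_0}M\otimes\OO\to\mathcal N\to0
\]
on $\PP^2$. It gives $H^0(\mathcal N(-1))=0$ and $H^0(\mathcal N)=T_{x_0}M$.

Now start from a twistor datum. We have $\det\mathcal N=K_C(2)$, so $\chi(\mathcal N(-1))=0$. Hence $H^1(\mathcal N(-1))=H^1(\mathcal N)=0$, and for every line $L$ not equal to $\pi(C)$ the restriction map
\begin{equation}\label{interp}
H^0(\mathcal N)\to H^0(\mathcal N|_{C\cap\pi^{-1}L})
\end{equation}
is an isomorphism. In particular $\mathcal N$ is generated by its sections. By Kodaira's theorem \cite{K}, the deformations $C_x$ of $C$ form a manifold $M$ of dimension $2n$, with $T_xM=H^0(\mathcal N_x)$. The properties above persist for $x$ near $x_0$.

Let $f(x,\cdot)$ be an equation of $\pi(C_x)$. For $u,v\in T_xM$, the contraction $\Omega(u,v,\cdot,\cdot)$ is a section of $K_{C_x}(2)=\OO_{C_x}(n-1)$. So it equals $P(u,v)\,\nu$ for a unique $P(u,v)\in R_{n-1}$. Put $\omega_w=P/f$. At the points of the curve the form $P$ has rank $2$.

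We claim that $\omega_w$ is closed, and nondegenerate for generic $w$. Take a line $L$ transversal to $\pi(C)$. Choose affine coordinates $(\lambda,\kappa)$ in which $L=\{\kappa=0\}$ and all the intersection points are finite. Then $\pi^{-1}L$ consists of $n$ surface germs $S_i$, and along them $\Omega=\omega_i\wedge d\kappa$ for area forms $\omega_i$. By \eqref{interp}, the map $x\mapsto(C_x\cap S_i)_i$ is a local isomorphism $M\to\prod S_i$. Let $\lambda_i$ be the function $\lambda$ on $S_i$. The definition of $P$ says that $P/f_\lambda=\pm\omega_i$ at $\lambda=\lambda_i$, with a common sign. So along $L$ the partial fraction expansion reads
\[
\omega_w=\pm\sum_{i=1}^n\frac{\omega_i}{\lambda-\lambda_i}.
\]
The $i$-th term is an area form on $S_i$, and the claim follows.

Since $P$ has rank $2$ along the curve, $f^{m-1}$ divides $P^m$ for $m\geq1$. Comparing degrees, $P^n$ is $f^{n-1}$ times a volume form on $M$ independent of $w$. This volume form does not vanish, by the claim. The inverse of $\omega_w$ is a constant multiple of $fP^{n-1}/P^n$. It is therefore polynomial in $w$, hence linear, and its Pfaffian curve is $\pi(C_x)$. We have obtained a net.

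It remains to compare the two constructions. For the net of a twistor datum, the form \eqref{res} and the pullback of $\Omega$ to $\mathcal C$ have the same kernel, and they agree by the definition of $P$. The map $\mathcal C\to\widehat Z$ is a submersion, so we recover $(Z,\pi,\Omega)$. For the datum of a net, the equality $H^0(\mathcal N)=T_{x_0}M$ identifies $M$ with Kodaira's space. The form $P$ is recovered from \eqref{res}, because a form of degree $n-1$ is determined by its restriction to the curve.
\end{proof}

\begin{remark}
The net is log symplectic exactly when $\pi$ is a submersion along $C$, and then Theorem~\ref{even} makes the correspondence explicit. At the other extreme the Pfaffian curve does not move, and $\pi$ maps $Z$ onto it. For $n=2$ such a datum is a fibration over $\PP^1$ with an $\OO_{\PP^1}(2)$-valued area form on the fibers and a section with normal bundle $\OO_{\PP^1}(1)^2$. These are the data of \cite{Pen}.
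\end{remark}

\section{A Darboux theorem for four brackets}\label{darsec}

\begin{theorem}\label{darboux}
There is a number $N_0$ with the following property. For all $N\ge N_0$ and $k\ge4$ there is a nonempty Zariski open $\operatorname{GL}_N$-invariant set $\mathcal U\subset(\Lambda^2\C^N)^k$ such that any $k$ compatible Poisson structures on an $N$-manifold whose values at $x_0$ lie in $\mathcal U$ are simultaneously constant in some coordinates near $x_0$. The structures may be analytic or real $C^\infty$.
\end{theorem}

Let $\dim T=N$ and $\dim W=4$. A tensor $\sigma\in W^*\otimes\Lambda^2T$ defines a complex
\begin{equation}\label{cx}
\mathsf C^1=S^2T^*\otimes T\ \longrightarrow\ \mathsf C^2=W^*\otimes T^*\otimes\Lambda^2T\ \longrightarrow\ \mathsf C^3=S^2W^*\otimes\Lambda^3T .
\end{equation}
Its terms are polyvector fields on $T$ depending on $w$, and its differential is the Schouten bracket with $\sigma_w$. Call $\sigma$ \emph{rigid} if the complex is exact at $\mathsf C^2$. This means that the ranks of the two maps add up to $\dim\mathsf C^2$, which is a Zariski open condition. The following is proved in Section~\ref{app}.

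\begin{proposition}\label{rigid}
For all sufficiently large $N$, a generic quadruple of bivectors is rigid, and a generic triple of bivectors has zero stabilizer in $\mathfrak{gl}(T)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{darboux}]
Let $\mathcal U$ consist of the tuples for which $(\sigma_1,\sigma_2,\sigma_3)$ has zero stabilizer and $(\sigma_1,\sigma_2,\sigma_3,\sigma_j)$ is rigid for every $j\ge4$.

Fix $j$ and a point $x$ near $x_0$. In coordinates centered at $x$, the Jacobi identity says that the linear part of this quadruple is a cocycle of \eqref{cx}. By rigidity it is removed by a quadratic change of coordinates. Equivalently, there are symmetric Christoffel symbols at $x$ for which the covariant derivatives of the four tensors vanish at $x$.

The first three of these conditions determine the symbols uniquely, since the stabilizer is zero. So the symbols do not depend on $j$, they depend analytically or smoothly on $x$, and they are real in the real case. We obtain a torsion-free connection that preserves all the $\sigma_i$. Its curvature takes values in the stabilizer, so it vanishes. In affine coordinates of this connection all the $\sigma_i$ are constant.
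\end{proof}

\begin{remark}\label{count}
One has $\dim\mathsf C^1-\dim\mathsf C^2+\dim\mathsf C^3=N(N^2-15N+20)/6$. So no quadruple is rigid for $2\le N\le13$. We expect the true threshold to be close to $14$, but we do not prove this.
\end{remark}

\section{Appendix on generic quadruples of bivectors}\label{app}

We prove Proposition~\ref{rigid} by perturbing a direct sum of two-dimensional blocks along a graph. We need one fact of plane geometry.

\begin{lemma}\label{grid}
In a projective plane take general lines $L_1,\dots,L_p$ and $L'_1,\dots,L'_q$, with $p\ge5$ and $q\ge3$, and general linear forms $m_i,m'_j$. Suppose that linear forms $f_i$ on $L_i$ and $f'_j$ on $L'_j$ satisfy $f_i/m_i=f'_j/m'_j$ at $L_i\cap L'_j$ for all $i,j$. Then there is a constant $c$ with $f_i=cm_i$ and $f'_j=cm'_j$ for all $i,j$.
\end{lemma}

\begin{proof}
It suffices to treat $p=5$, $q=3$. By semicontinuity we may specialize $m_1,m_2,m_3$ and all the $m_j'$ to one general form $m$.

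The forms $f_1$ and $f_1'$ are restrictions of one linear form $F$. Let $l$ and $l'$ be equations of $L_1$ and $L_1'$. For $i,j\in\{2,3\}$ we have $f_i-F=c_il'$ and $f_j'-F=c'_jl$, and $c_il'=c_j'l$ at $L_i\cap L_j'$. The $2\times2$ matrix of values of $l/l'$ at these four points is nonsingular for general lines. Hence $c_i=c'_j=0$.

For $i=4,5$, the quadratic form $mf_i-m_iF$ vanishes at three points of $L_i$, so it vanishes on $L_i$. Thus $F$ vanishes at the two points $L_i\cap\{m=0\}$. So $F=cm$, and the lemma follows.
\end{proof}

{\bf The graph}. Let $N=2n$ or $2n+1$. Take a graph on $n$ vertices, with edges colored $1,2,3$, such that
\begin{enumerate}
\item every vertex lies on eight edges of each color;
\item there are no triangles;
\item two distinct vertices have at most two common neighbors.
\end{enumerate}
For large $n$ one can join $\alpha\in\mathbb Z/n$ to $\alpha\pm5^r$, $0\le r\le11$, and use four exponents for each color. Call two vertices \emph{far} if they are distinct and not adjacent.

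Let $T=\bigoplus_\alpha U_\alpha$ if $N$ is even, and $T=\bigoplus_\alpha U_\alpha\oplus\C e$ if $N$ is odd. Here $U_\alpha$ is a copy of $U=\C^2$ with area bivector $\pi_\alpha$. Let $z$ be the coordinate dual to $e$. Fix pairwise independent vectors $a_1,a_2,a_3\in U$, and nonzero covectors $a_i^\perp$ annihilating $a_i$. The functionals
\[
q_i(A)=\langle a_i^\perp,Aa_i\rangle,\qquad i=1,2,3,
\]
form a basis of $\ssl(U)^*$. For an edge $\alpha\beta$ of color $i$, put $g_{\alpha\beta}=a_i^\alpha\wedge a_i^\beta$. We identify endomorphisms with linear vector fields.

{\bf Stabilizers}. For odd $N$, take a Kronecker triple. An element of its stabilizer multiplies each $\vartheta_w$ by a scalar. This scalar is holomorphic on $\PP^2$, hence constant. By Lemma~\ref{be} the element is a scalar operator, so it is zero.

For even $N$, take $\sum\pi_\alpha$, $\sum c_\alpha\pi_\alpha$ with distinct $c_\alpha$, and the sum of the $g_{\alpha\beta}$ over arbitrarily oriented edges. The first two are preserved only by elements $\sum A_\alpha$ with $A_\alpha\in\ssl(U_\alpha)$. The third forces $q_i(A_\alpha)=0$ for all $i$, so $A_\alpha=0$. Having zero stabilizer is an open condition, and the second assertion of the proposition follows.

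{\bf The perturbation}. Choose general $\ell_\alpha\in W^*$. They define planes $P_\alpha$, lines $L_{\alpha\beta}$ and points $p_{\alpha\beta\gamma}$ in $\PP(W)=\PP^3$. For each edge choose a general $m_{\alpha\beta}=-m_{\beta\alpha}\in W^*$. Put
\[
\sigma^0=\sum_\alpha\ell_\alpha\pi_\alpha,\qquad
\varepsilon=\sum_{\text{edges}}m_{\alpha\beta}\,g_{\alpha\beta}+e\wedge V .
\]
The last term is present only for odd $N$, and is defined as follows.

Mark a set $S$ of seven vertices at mutual distance at least $5$, and choose a cyclic order $s\mapsto s^+$ on $S$. Choose a general point $x_s\in L_{ss^+}$, and a linear map $V^s\colon W\to U_s$ that is general subject to $V^s(x_s)=0$. Put $V=\sum_{s\in S}V^s$. The only zero of $V^s$ on $P_s$ is $x_s$. On a line $L_{s\gamma}$ with $\gamma\ne s^+$, the vector $V^s$ has no zero and takes every direction.

Let $d_0$ and $d_1$ be the brackets with $\sigma^0$ and $\varepsilon$. They anticommute and have square zero. All our computations use the formula
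\[
[b,fc]=\pm(\iota_{df}b)\wedge c
\]
for a constant bivector $b$, a function $f$ and a constant polyvector $c$. The sign depends only on the degree of $c$.

\begin{lemma}\label{first}
If $\tau\in\mathsf C^2$, $d_0\tau=0$ and $d_1\tau\in d_0\mathsf C^2$, then $\tau=d_0X'+d_1X$ for some $X,X'\in\mathsf C^1$ with $d_0X=0$.
\end{lemma}

This lemma implies the proposition. Indeed, put $d=d_0+td_1$, and let $\tau(t)\in\mathsf C^2[[t]]$ be a cocycle of $d$. The lemma applies to $\tau(0)$, and
\[
\bigl(\tau(t)-d(X'+X/t)\bigr)/t
\]
is again a cocycle in $\mathsf C^2[[t]]$. Iterating, we get $\tau(t)\in d(t^{-1}\mathsf C^1[[t]])$. So the complex is exact at $\mathsf C^2$ over $\C((t))$, and $\sigma^0+t\varepsilon$ is rigid for generic $t\in\C$.

\begin{proof}[Proof of Lemma~\ref{first}]
We may subtract from $\tau$ any $d_0X'$, and any $d_1X$ with $d_0X=0$. This preserves the hypotheses.

A monomial in \eqref{cx} has three factors, each a coordinate or a constant vector on one summand of $T$. Its \emph{type} is the unordered triple of these summands, where we write $\circ$ for $\C e$. The \emph{locus} of a type is the intersection of the planes $P_\alpha$ for the vertices $\alpha$ that occur in it. The operator $d_0$ preserves types, and each component of a $d_0$-coboundary vanishes on its locus. So:
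\begin{equation}\label{star}
\text{each component of $d_1\tau$ vanishes on its locus.}
\end{equation}

We first reduce $\tau$ modulo $d_0\mathsf C^1$, one type at a time.
\begin{itemize}
\item In the types $(\alpha,\beta,\gamma)$ with distinct entries, the equation $d_0\tau=0$ is a linear syzygy among $\ell_\alpha,\ell_\beta,\ell_\gamma$. Such a syzygy is a Koszul syzygy, that is, a coboundary. The same applies to the terms of type $(\circ,\alpha,\beta)$ that contain $e$.
\item In the type $(\alpha,\alpha,\beta)$ we have $\tau=y\pi_\alpha+\sum A\wedge u$, where $y\in U_\beta^*$, $A\in\mathfrak{gl}(U_\alpha)$ and $u\in U_\beta$. The equation makes $y$ divisible by $\ell_\alpha$. Subtracting $d_0$ of a multiple of $(y/\ell_\alpha)\operatorname{Id}_\alpha$ removes $y$, and then the $A$ are traceless.
\item In the type $(\circ,\alpha,\alpha)$ the equation says that the linear field multiplying $e$ is traceless.
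\end{itemize}
Thus we may assume that
\[
\tau=\sum_{\alpha\ne\beta}t^{\alpha\beta}+\sum_\alpha\lambda_\alpha\pi_\alpha+z\delta+ze\wedge Y+e\wedge\sum_\alpha B_\alpha .
\]
The coefficients are linear in $w$, with values
\[
t^{\alpha\beta}\in\ssl(U_\alpha)\otimes U_\beta,\quad\lambda_\alpha\in U_\alpha^*,\quad
\delta\in\Lambda^2\bigoplus U_\alpha,\quad Y\in\bigoplus U_\alpha,\quad B_\alpha\in\ssl(U_\alpha).
\]
Write $\delta^{\alpha\beta}$ and $Y^\alpha$ for the components of $\delta$ and $Y$.

A component that vanishes on its locus is a $d_0$-coboundary. For $t^{\alpha\beta}$, use the fields $yA$ and $Qu$, with $Q$ a quadratic form on $U_\alpha$. For $\lambda_\alpha$, use quadratic fields on $U_\alpha$. For $\delta$ and $Y$, use $z$ times a linear field. For $B_\alpha$, use $Qe$. \emph{From now on every component is restricted to its locus}, and we must make all of them zero. For even $N$ only Step 3 is needed.

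\smallskip\emph{Step 1: the components of $\delta$ off the edges.} The part of $d_1\tau$ that does not contain $e$ is $\pm V\wedge\delta$ plus terms whose type contains both ends of an edge. So in all the other types without $\circ$, condition \eqref{star} reads $V\wedge\delta=0$. We can change $\delta$ by $V\wedge v$ for any constant $v\in\bigoplus U_\alpha$, using $X=z^2v$.

The type $(s,s,s^+)$ at the point $x_s$ gives $\delta^{ss}(x_s)=0$. So $\delta^{ss}=V^s\wedge v^s$ with a constant $v^s\in U_s$, and we can make $\delta^{ss}=0$. For $\gamma\notin S$, the types $(\gamma,\gamma,s)$ with $s$ far from $\gamma$ show that $\delta^{\gamma\gamma}$ vanishes on two lines. Hence it is zero.

Let $\gamma\neq s^+$ be far from $s\in S$. The type $(s,s,\gamma)$ gives $V^s\wedge\delta^{s\gamma}=0$. So $\delta^{s\gamma}=V^s\wedge v^{s\gamma}$ with a constant $v^{s\gamma}\in U_\gamma$.

If $\gamma\in S$ is not a cyclic neighbor of $s$, the type $(s,\gamma,\gamma)$ gives $V^\gamma\wedge v^{s\gamma}=0$ along the line, so $v^{s\gamma}=0$. Next, take $s'\in S$ that is neither equal to nor a cyclic neighbor of $s$ or $s^+$. The type $(s,s^+,s')$ gives $\delta^{ss^+}=0$ at $p_{ss^+s'}$. There are three such $s'$, so $\delta^{ss^+}=0$.

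If $\gamma\notin S$, the types $(s,s',\gamma)$ show that $v^{s\gamma}$ is the same for all $s$ far from $\gamma$. So we can remove it. Finally, let $\beta,\gamma\notin S$ be far from each other. The types $(s,\beta,\gamma)$ with $s$ far from both give at least two zeros of $\delta^{\beta\gamma}$, so $\delta^{\beta\gamma}=0$.

\smallskip\emph{Step 2: the components of $\delta$ on the edges.} Call $s\in S$ \emph{usable} for a vertex $\beta$ if its distance from $\beta$ is at least $3$ and $s^+\ne\beta$. At least five marked vertices are usable for each $\beta$. For such an $s$ and an edge $\beta\gamma$ of color $i$, the type $(s,\beta,\gamma)$ gives
\begin{equation}\label{edge}
V^s\wedge\delta^{\beta\gamma}=\pm m_{\beta\gamma}\,(t^{\beta s}+t^{\gamma s})\cdot g_{\beta\gamma}\quad\text{at }p_{s\beta\gamma}.
\end{equation}
Here $(A\wedge u)\cdot g=(A\cdot g)\wedge u$, and the sign is universal.

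Pair this equation with a basis covector $\phi\in U_s^*$, with $a_i^\perp\in U_\beta^*$, and with a covector on $U_\gamma$ equal to $1$ on $a_i$. The term with $t^{\gamma s}$ drops out, and we obtain
\[
q_i(\phi(t^{\beta s}))/\phi(V^s)=d_\gamma/m_{\beta\gamma}\quad\text{at }p_{s\beta\gamma},
\]
where $d_\gamma$ is, up to sign, a component of $\delta^{\beta\gamma}$.

Since $x_s\notin P_\beta$, the forms $\phi(V^s)$ are general on $P_\beta$. Apply Lemma~\ref{grid} in $P_\beta$ to the lines $L_{\beta s}$ and the lines $L_{\beta\gamma}$ of color $i$. The ratios are constant, and the right-hand side shows that the constant does not depend on $s$ or $\phi$. As this holds for each $i$, there is a constant $A_\beta\in\ssl(U_\beta)$ with $t^{\beta s}=A_\beta\wedge V^s$ for all usable $s$.

Subtracting $d_1X$ with $X=\pm z\sum A_\beta$ removes these terms, and it changes $\delta$ only on the edges. At least three marked vertices are usable for both ends of an edge. So \eqref{edge} now gives $\delta^{\beta\gamma}=0$. Thus $\delta=0$.

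\smallskip\emph{Step 3: the components $t$ and $\lambda$.} Let $\beta$ be far from $\alpha$. Let $\alpha\gamma$ be an edge of color $i$ with $\gamma$ far from $\beta$; there are at least six of these. The type $(\alpha,\beta,\gamma)$ gives $(t^{\alpha\beta}+t^{\gamma\beta})\cdot g_{\alpha\gamma}=0$. Pairing with $a_i^\perp\in U_\alpha^*$ gives $q_i(t^{\alpha\beta})=0$ at $p_{\alpha\beta\gamma}$. Hence $t^{\alpha\beta}=0$.

For an edge $\alpha\beta$ of color $i$, write
\[
t^{\alpha\beta}=A_\beta\wedge a_i^\beta+A'_\beta\wedge b^\beta,
\]
where $b$ is independent of $a_i$, and $A_\beta,A_\beta'$ now take values in $\ssl(U_\alpha)$. Let $\alpha\gamma$ be another edge, of color $j$. Then $\beta$ and $\gamma$ are far from each other, so the type $(\alpha,\beta,\gamma)$ involves only $t^{\alpha\beta}$ and $t^{\alpha\gamma}$. It gives
\[
A'_\beta a_j=0,\qquad A_\beta a_j/m_{\alpha\beta}=A_\gamma a_i/m_{\alpha\gamma}\qquad\text{at }p_{\alpha\beta\gamma}.
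\]
Letting $\gamma$ vary, we get $A'_\beta=0$ from the first equation.

Apply Lemma~\ref{grid} in $P_\alpha$ to the components of the second equation, for $i\neq j$. The two vectors $a_j$ with $j\ne i$ form a basis. So $A_\beta/m_{\alpha\beta}$ is a constant $\Gamma_i\in\ssl(U_\alpha)$ that depends only on the color $i$, and $\Gamma_ia_j=\Gamma_ja_i$ for all $i,j$.

Define a bilinear map $\Gamma\colon U\times U\to U$ by $\Gamma(a_1,\cdot)=\Gamma_1$ and $\Gamma(a_2,\cdot)=\Gamma_2$. The relations say that $\Gamma$ is symmetric and that $\Gamma(a_3,\cdot)=\Gamma_3$. The quadratic field $X=\frac12\Gamma(y,y)$ on $U_\alpha$ has zero divergence, so $d_0X=0$. Subtracting $\pm d_1X$ removes $t^{\alpha\beta}$ for all neighbors $\beta$ of $\alpha$, and otherwise changes only $B_\alpha$. Doing this for every $\alpha$, we get $t=0$.

For an edge $\alpha\beta$ of color $i$, the type $(\alpha,\alpha,\beta)$ now gives $\lambda_\alpha(a_i)=0$ on $L_{\alpha\beta}$. Hence $\lambda_\alpha=0$.

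\smallskip\emph{Step 4: the components $Y$ and $B$.} Now $d_1\tau$ is the sum of $\pm e\wedge V\wedge Y$ and the terms $\pm m_{\alpha\beta}\,e\wedge(B_\alpha+B_\beta)\cdot g_{\alpha\beta}$.

The type $(\circ,s,s)$ gives $V^s\wedge Y^s=0$ on $P_s$, so $Y^s=c_sV^s$ with a constant $c_s$. The types $(\circ,s,s')$ show that all the $c_s$ are equal. For $\gamma\notin S$, the types $(\circ,s,\gamma)$ with $s$ far from $\gamma$ give $Y^\gamma=0$. So $Y$ is a constant multiple of $V$, and it is removed by a multiple of $X=z^2e$.

Finally, for an edge $\alpha\beta$ of color $i$, the type $(\circ,\alpha,\beta)$ gives $q_i(B_\alpha)=0$ on $L_{\alpha\beta}$. Hence $B_\alpha=0$.
\end{proof}

This finishes the proof of Proposition~\ref{rigid}, and with it the proof of Theorem~\ref{darboux}.

\begin{thebibliography}{99}

\bibitem{Bea} A.~Beauville, \emph{Determinantal hypersurfaces}, Michigan Math. J. \textbf{48} (2000), 39--64.

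\bibitem{Bie} R.~Bielawski, \emph{Hyperk\"ahler manifolds of curves in twistor spaces}, SIGMA \textbf{10} (2014), 033.

\bibitem{BE} D.~Buchsbaum and D.~Eisenbud, \emph{Algebra structures for finite free resolutions, and some structure theorems for ideals of codimension 3}, Amer. J. Math. \textbf{99} (1977), 447--485.

\bibitem{DM} L.~Degiovanni and G.~Magnano, \emph{Tri-hamiltonian vector fields, spectral curves and separation coordinates}, arXiv:nlin/0108041.

\bibitem{EK} S.~El~Khoury and A.~Kustin, \emph{The explicit minimal resolution constructed from a Macaulay inverse system}, arXiv:1408.6717.

\bibitem{GZ91} I.~M. Gelfand and I.~Zakharevich, \emph{Webs, Veronese curves, and bihamiltonian systems}, J. Funct. Anal. \textbf{99} (1991), 150--178.

\bibitem{GZ93} I.~M. Gelfand and I.~Zakharevich, \emph{On the local geometry of a bihamiltonian structure}, The Gelfand Mathematical Seminars 1990--1992, Birkh\"auser, 1993, 51--112.

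\bibitem{GZ00} I.~M. Gelfand and I.~Zakharevich, \emph{Webs, Lenard schemes, and the local geometry of bihamiltonian Toda and Lax structures}, Selecta Math. \textbf{6} (2000), 131--183.

\bibitem{HP} Z.~Hua and A.~Polishchuk, \emph{Elliptic bihamiltonian structures from relative shifted Poisson structures}, J. Topol. \textbf{16} (2023).

\bibitem{I} A.~Izosimov, \emph{Flat bi-Hamiltonian structures and invariant densities}, arXiv:1302.2931.

\bibitem{K} K.~Kodaira, \emph{A theorem of completeness of characteristic systems for analytic families of compact submanifolds of complex manifolds}, Ann. of Math. \textbf{75} (1962), 146--162.

\bibitem{LR} U.~Lindstr\"om and M.~Ro\v cek, \emph{New hyperk\"ahler metrics and new supermultiplets}, Comm. Math. Phys. \textbf{115} (1988), 21--29.

\bibitem{OW} A.~Odesskii and T.~Wolf, \emph{Compatible quadratic Poisson brackets related to a family of elliptic curves}, J. Geom. Phys. \textbf{63} (2013), 107--117.

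\bibitem{Pen} R.~Penrose, \emph{Nonlinear gravitons and curved twistor theory}, Gen. Relativity Gravitation \textbf{7} (1976), 31--52.

\bibitem{Pol} A.~Polishchuk, \emph{Algebraic geometry of Poisson brackets}, J. Math. Sci. \textbf{84} (1997), 1413--1444.

\bibitem{T89} F.-J. Turiel, \emph{Classification locale d'un couple de formes symplectiques Poisson-compatibles}, C. R. Acad. Sci. Paris S\'er. I \textbf{308} (1989), 575--578.

\bibitem{T99} F.-J. Turiel, \emph{$C^\infty$-\'equivalence entre tissus de Veronese et structures bihamiltoniennes}, C. R. Acad. Sci. Paris S\'er. I \textbf{328} (1999), 891--894.

\bibitem{T10} F.-J. Turiel, \emph{On the local theory of Veronese webs}, arXiv:1001.3098.

\bibitem{Z} I.~Zakharevich, \emph{Kronecker webs, bihamiltonian structures, and the method of argument translation}, Transform. Groups \textbf{6} (2001), 267--300; arXiv:math/9908034.

\end{thebibliography}
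\end{document}
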